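\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{nt}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}

\title{Extremizers for the $L^p$-Fourier transform on locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $1<p<2$ and let $G$ be a second countable locally compact group whose semisimple part has finite center. We prove that the $L^p$-Fourier transform of $G$ attains its norm if and only if an open subgroup of $G$ acts properly and transitively by isometries on a Euclidean space. For simply connected solvable Lie groups we also find all functions at which the norm is attained.
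\end{abstract}

\maketitle

\section{Introduction}

For a locally compact group $G$ and $1<p<2$, the Fourier transform is a contraction
\[
\cF_p: L^p(G)\rightarrow L^q(\hat G),\qquad \frac1p+\frac1q=1,
\]
where $L^q(\hat G)$ is the non-commutative $L^q$-space of the group von Neumann algebra. This is due to Kunze \cite{Kunze} for unimodular groups and to Terp \cite{TerpF} in general. It was extended to locally compact quantum groups by Cooney \cite{Cooney} and Caspers \cite{Cas}. Two questions come with such an inequality: what is the norm, and is it attained? A non-zero function at which the norm is attained is called an {\it extremizer}.

For $G=\bR^n$ both answers are classical. Babenko \cite{Bab} and Beckner \cite{Beck} showed that the norm is $B_p^n$, where
\[
B_p=\left(p^{1/p}/q^{1/q}\right)^{1/2},
\]
and Lieb \cite{Lieb} showed that the extremizers are Gaussians. If $G$ has a compact open subgroup, then the norm is 1 and the indicator function of that subgroup is an extremizer. See \cite{HewHir}, \cite{Russo}, \cite{Four} for this case and its converse. On the other hand, Klein and Russo \cite{KleRus} found that the Heisenberg groups have the Euclidean norm but no extremizers, if $q$ is an even integer.

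\vspace{0.3cm}

The first question has recently seen much progress. Following the local results of \cite{CMMP}, Qiu and Xiong \cite{QiuXio} computed the norm on the Heisenberg groups for all $p$. Wu and Yang computed it on simply connected completely solvable Lie groups and on connected semisimple Lie groups with finite center \cite{WuYanHY}. They also found the best constant in Young's inequality on every second countable locally compact group \cite{WuYanYoung}.

This paper is about the second question. We prove in Theorem \ref{ThmMain} that, if the semisimple part of $G$ has finite center, then

\begin{quote}
{\it $\cF_p$ attains its norm if and only if an open subgroup of $G$ acts properly and transitively by isometries on a Euclidean space.}
\end{quote}

The hypothesis is made precise in Notation \ref{NtL}. It holds for all amenable groups and all linear Lie groups. Neither unimodularity nor type I is assumed, and the answer does not depend on $p$. Compact open subgroups are the zero-dimensional case. The criterion shows that the obstruction to extremizers is curvature and not non-commutativity. For instance, there are non-abelian simply connected solvable groups with extremizers, even ones which are not of type I. For simply connected solvable groups, Theorem \ref{ThmSolv} lists all extremizers and so extends Lieb's theorem.

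\vspace{0.3cm}

Let us indicate which ingredients are borrowed. The monotone quantity in Section \ref{SectExt} is that of Qiu and Xiong \cite{QiuXio}. Estimating the transform coset by coset goes back to Russo \cite{Russo}, and Wu and Yang \cite{WuYanHY} obtained sharp constants from the work of Qiu and Xiong. We claim no originality for the method behind the inequalities of Sections \ref{SectLp} - \ref{SectNorm}. We prove them in full, since we need their equality cases on a larger class of groups. The main point of the paper is that equality forces an identity between two absolute values in $L^q(\hat G)$. This identity can be read as a functional equation on the group, and solving it produces an invariant Euclidean structure.

Our result has two limitations. Groups whose semisimple part has infinite center are not covered, see Remark \ref{RmkLimits}. And among quantum groups, we only reach the commutative and cocommutative ones.

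\subsection*{Structure of the paper}

Section \ref{SectLp} collects what we need about $\cF_p$ and about the second derivative of the $L^q$-norm. In Sections \ref{SectSub} and \ref{SectExt} we compare the transform of a group with the transform of a closed subgroup, and in Section \ref{SectNorm} we deduce the value of the norm. Section \ref{SectSolv} is the core of the paper. It derives and solves the functional equation for extremizers. The main theorems are proved in Section \ref{SectMain}.

\subsection*{Notations and conventions}

We fix $1<p<2$, its conjugate exponent $q$, and $\theta=2/q$. All groups are locally compact and second countable. They carry a left Haar measure and have modular function $\Delta$. We write $\lambda$ for the left regular representation and $\cL(G)$ for the von Neumann algebra it generates. A {\it Gaussian} on a real vector space is a function $e^{-Q}$, with $Q$ a real quadratic polynomial whose leading part is positive definite. Characters are continuous and unitary.

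We use the following standard fact several times. Suppose that $e:G\rightarrow\mathbb{C}\setminus\{0\}$ is measurable and that for almost every $g_0$ the function $g\mapsto e(g_0g)/e(g)$ is almost everywhere constant. Then $e$ is almost everywhere a multiple of a continuous homomorphism. Indeed, these $g_0$ form a conull subgroup, and measurable homomorphisms are continuous.

\section{The Fourier transform and the $L^q$-norm}\label{SectLp}

\subsection{The $L^p$-Fourier transform}

We use two descriptions of $L^q(\hat G)$. By \cite[Theorems 3.5 and 3.7]{Cas}, it is the complex interpolation space
\[
L^q(\hat G)=(\cL(G),L^2(G))_{[\theta]},
\]
where a function $f\in L^2(G)$ is identified with $\lambda(f)$ whenever the latter is bounded. Secondly, it is Hilsum's space of closed operators on $L^2(G)$. In that picture, $\cF_pf$ extends the map
\begin{equation}\label{EqnSpatial}
\phi\mapsto f\ast(\Delta^{1/q}\phi),\qquad \phi\in C_c(G),
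\end{equation}
see \cite{TerpF} and \cite[Theorem 5.7]{Cas}. Note that for $f\in L^p(G)$ and $\phi\in C_c(G)$, the function $f\ast\phi$ lies in $L^p(G)\cap L^\infty(G)$.

\begin{nt}
For $f\in L^p(G)$ we put $N_G(f)=\Vert\cF_pf\Vert_q$. We let $C_p(G)$ be the norm of $\cF_p$.
\end{nt}

So $N_G$ is a norm and $N_G(f)\leq\Vert f\Vert_p$. It is invariant under left translations and under multiplication by characters, since these are isometries of both endpoint spaces. If $G_1$ is an open subgroup, then $N_G=N_{G_1}$ on $L^p(G_1)$, since extension by zero and restriction are contractive at both endpoints. Finally, $(\cF_pf)^\ast=\cF_p(f^\sharp)$, where
\[
f^\sharp(g)=\Delta(g)^{-1/p}\,\overline{f(g^{-1})}.
\]
Hence $f\mapsto f^\sharp$ preserves both $N_G$ and the $L^p$-norm.

\subsection{The second derivative of the norm}

Let $M$ be a von Neumann algebra with a normal, semi-finite, faithful trace $\tau$. Since $q>2$, the function $\Phi(x)=\tau(|x|^q)$ is twice continuously differentiable on the real Banach space $L^q(M)$. For self-adjoint $X,Y\in L^q(M)$ its second derivative is given by a double operator integral,
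\begin{equation}\label{EqnDOI}
\Phi''(X)[Y,Y]=q\int_{\bR^2}\kappa(s,t)\,d\nu(s,t),\qquad
\kappa(s,t)=\frac{s|s|^{q-2}-t|t|^{q-2}}{s-t},
\end{equation}
see \cite{PSTZ}. Here $\nu(I\times J)=\Vert E(I)YE(J)\Vert_2^2$, with $E$ the spectral measure of $X$, and $\kappa$ is extended to the diagonal by continuity.

\begin{lem}\label{LemHess}
For $x,y\in L^q(M)$ we have
\[
\Phi''(x)[iy,iy]\leq(q-1)\,\Phi''(x)[y,y].
\]
If equality holds, then $|x+y|=|x-y|$.
\end{lem}

\begin{proof}
We pass to the self-adjoint matrices
\[
X=\begin{pmatrix}0&x\\x^\ast&0\end{pmatrix},\qquad
Y=\begin{pmatrix}0&y\\y^\ast&0\end{pmatrix},\qquad
Z=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
The matrix belonging to $iy$ is $iZY$. Since $ZE(I)Z=E(-I)$, replacing $y$ by $iy$ has the effect of replacing $\kappa(s,t)$ by $\kappa(-s,t)$ in (\ref{EqnDOI}). We claim that
\[
\kappa(-s,t)\leq(q-1)\kappa(s,t),
\]
with equality only if $s=-t$. If $st\geq0$, then
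\[
\kappa(-s,t)\leq\max(|s|,|t|)^{q-2}\leq\kappa(s,t),
\]
which suffices. If $st<0$ and $|s/t|=e^{2u}\neq1$, then
\[
\frac{\kappa(-s,t)}{\kappa(s,t)}=\frac{\tanh((q-1)u)}{\tanh u}<q-1.
\]
This gives the claim and the inequality.

In case of equality, $\nu$ is concentrated on the line $s=-t$. So $E(I)YE(J)=0$ whenever $I\cap(-J)=\emptyset$. Hence $YE(J)=E(-J)Y$ for all $J$, and $XY+YX=0$. It follows that $(X+Y)^2=(X-Y)^2$, which gives $|x+y|=|x-y|$.
\end{proof}

If $H$ is a connected group, then $\cL(H)$ is semi-finite \cite{Dix}, \cite{Puk}. Hilsum's spaces are then isomorphic to the tracial ones, in a way that respects norms, products and adjoints \cite{TerpI}. So Lemma \ref{LemHess} applies to $L^q(\hat H)$, also if $H$ is not unimodular.

\section{Closed subgroups}\label{SectSub}

Let $H$ be a closed subgroup of $G$ and let $\sigma:G/H\rightarrow G$ be a Borel section. Put $\rho=\Delta_G/\Delta_H$, a homomorphism on $H$. By Weil's formula, there is a $\sigma$-finite measure $m$ on $G/H$ such that $dg=\rho(h)\,dh\,dm(x)$ for $g=\sigma(x)h$. For $f\in L^p(G)$ we set
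\[
f_x(h)=f(\sigma(x)h)\rho(h)^{1/p},\qquad\textrm{so that}\qquad
\Vert f\Vert_p^p=\int_{G/H}\Vert f_x\Vert_p^p\,dm(x).
\]

\begin{prop}\label{PropSub}
For $f\in L^p(G)$ we have
\[
N_G(f)^p\leq\int_{G/H}N_H(f_x)^p\,dm(x).
\]
\end{prop}

\begin{proof}
Both sides are continuous on $L^p(G)$. So we may assume that $f_x=\sum_j1_{E_j}(x)a_j$, with finitely many disjoint sets $E_j$ of finite measure and $a_j\in C_c(H)$. Let $\epsilon>0$ and put $n_j=N_H(a_j)+\epsilon$. By \cite[Lemma 2.5]{Staf} there are functions $a_j(z)$ on the strip $0\leq{\rm Re}(z)\leq1$ with
\[
a_j(\theta)=a_j,\qquad\Vert a_j(it)\Vert_{\cL(H)}\leq n_j,\qquad\Vert a_j(1+it)\Vert_2\leq n_j,
\]
each of which is a finite sum of elements of $\cL(H)\cap L^2(H)$ with bounded analytic coefficients vanishing at infinity. Put $\gamma=e^{-\epsilon(\log\rho)^2}$ and
\[
F_z(\sigma(x)h)=\sum_j1_{E_j}(x)\,n_j^{p(1-z/2)-1}\,a_j(z)(h)\,\rho(h)^{z/2-1}\gamma(h).
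\]
Multiplication by $\rho^{it}$ is an automorphism of $\cL(H)$. The function $\rho^{z/2}\gamma$ is an integral of these characters against a complex measure, which for $z\in i\bR$ has norm one. We identify $\cL(H)$ with $\lambda(H)''\subseteq\cL(G)$. Then $z\mapsto F_z$ is bounded and analytic with values in $\cL(G)\cap L^2(G)$, and
\[
\lambda(F_z)=\sum_j n_j^{p(1-z/2)-1}\Big(\int_{E_j}\lambda(\sigma(x))\,dm(x)\Big)\,\lambda\big(\rho^{z/2}\gamma\,a_j(z)\big).
\]
With $T=\sum_jm(E_j)n_j^p$ we find $\Vert\lambda(F_{it})\Vert\leq T$ and $\Vert F_{1+it}\Vert_2^2\leq T$. Since $1-\theta/2=1/p$, this gives $N_G(F_\theta)\leq T^{1/p}$. Finally, $F_\theta\rightarrow f$ in $L^p(G)$ as $\epsilon\rightarrow0$.
\end{proof}

\section{Extensions by the real line}\label{SectExt}

\begin{dfn}
A connected group $H$ is called {\it admissible} if it has a compact, connected, central subgroup $A$ such that $H/A$ is a simply connected solvable Lie group. We write $\fs$ for the Lie algebra of $H/A$ and $d(H)$ for its dimension.
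\end{dfn}

Analytic subgroups of $H/A$ are closed and simply connected. So every subalgebra of $\fs$ determines an admissible closed subgroup of $H$ containing $A$.

Let $H$ be admissible and let $\ell:H\rightarrow\bR$ be a non-zero continuous homomorphism. Its kernel $H'$ is admissible and $d(H')=d(H)-1$. Choose a one-parameter subgroup $(u_t)$ with $\ell(u_t)=t$. Then $dg=dt\,dh$ for $g=u_th$, and we write $f_t(h)=f(u_th)$. For $a>0$ we put $\gamma_a(t)=(pa/\pi)^{1/2p}e^{-at^2}$, so that $\Vert\gamma_a\Vert_p=1$. Following \cite{QiuXio}, we consider
\[
\Lambda_f(a)=\int_\bR N_H\big(\gamma_a(\ell-s)f\big)^p\,ds.
\]
Note that $f\mapsto\Lambda_f(a)^{1/p}$ is a norm which is dominated by $\Vert f\Vert_p$.

\begin{prop}\label{PropExt}
Let $f\in L^p(H)$ be non-zero. For every $a>0$,
\begin{equation}\label{EqnExt}
N_H(f)^p\leq\Lambda_f(a)\leq B_p^p\int_\bR N_{H'}(f_t)^p\,dt.
\end{equation}
If the outer terms are equal, then for every $r\in\bR$ there is a $c>0$ such that
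\begin{equation}\label{EqnRigid}
\Vert(e^{-\ell^2+r\ell}f)\ast\phi\Vert_2^2=c\,\Vert(e^{-\ell^2}f)\ast\phi\Vert_2^2\qquad\textrm{for all }\phi\in C_c(H).
\end{equation}
\end{prop}

\begin{proof}
We proceed in four steps.

\vspace{0.2cm}

{\sc Step I: A differential inequality.} For $a>0$ and $r\in\mathbb{C}$ put
\[
f_{a,r}=e^{-a\ell^2+r\ell}f,\qquad x=\cF_pf_{a,r},\qquad y=\partial_rx,\qquad z=\partial_r^2x=-\partial_ax.
\]
Let $\Psi=\Phi^{p/q}$ and, for real $r$, let $u(a,r)=\Psi(x)>0$. We evaluate derivatives of $\Psi$ at $x$ and write $\Psi''[v]$ for $\Psi''[v,v]$. Then
\[
u_a=-\Psi'[z],\qquad u_{rr}=\Psi'[z]+\Psi''[y].
\]
Since $e^{it\ell}$ is a character, $\Psi(x)$ does not depend on ${\rm Im}(r)$. Therefore,
\[
\Psi'[iy]=0,\qquad\Psi''[iy]=\Psi'[z].
\]
Put $m=\Psi'[y]/(pu)$ and $y_0=y-mx$. As $\Psi(cv)=|c|^p\Psi(v)$, we have
\[
\Psi'[x]=pu,\quad\Psi'[ix]=0,\quad\Psi''[x,v]=(p-1)\Psi'[v],\quad\Psi''[ix,iv]=\Psi'[v].
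\]
So $\Psi'[y_0]=\Psi'[iy_0]=0$ and
\[
\Psi''[y]=\Psi''[y_0]+p(p-1)m^2u,\qquad\Psi''[iy]=\Psi''[iy_0]+pm^2u.
\]
On the kernel of $\Psi'$, the form $\Psi''$ is a positive multiple of $\Phi''$. Since $(p-1)(q-1)=1$, Lemma \ref{LemHess} shows that
\[
D=\Psi''[y_0]-(p-1)\Psi''[iy_0]\geq0.
\]
The formulas above combine to $pu_a+u_{rr}=D$.

\vspace{0.2cm}

{\sc Step II: Monotonicity.} The substitution $r=2as$ gives
\[
\Lambda_f(a)=\int_\bR k(a,r)u(a,r)\,dr,\qquad k(a,r)=\sqrt{\frac{p}{4\pi a}}\;e^{-pr^2/4a},
\]
and $pk_a=k_{rr}$. Let $\chi\in C_c^\infty(\bR)$ be even, decreasing on $[0,\infty)$, equal to 1 on $[-1,1]$ and supported in $[-2,2]$. Put $\chi_R(r)=\chi(r/R)$. Partial integration yields
\[
p\,\frac{d}{da}\int\chi_Rku\,dr=\int\chi_RkD\,dr-\int(2\chi_R'k_r+\chi_R''k)u\,dr.
\]
For $R\geq1$ and $a$ in a compact interval, the last integral is bounded by a constant times $\int_{|r|\geq R}ku\,dr$. This is at most $\Vert f\Vert_p^p$ and tends to zero as $R\rightarrow\infty$. Hence, for $a_1<a_2$,
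\begin{equation}\label{EqnMono}
\Lambda_f(a_2)-\Lambda_f(a_1)=\frac1p\int_{a_1}^{a_2}\!\!\int_\bR kD\,dr\,da\geq0.
\end{equation}

\vspace{0.2cm}

{\sc Step III: The two limits.} We have
\[
\Lambda_f(a)=\sqrt{p/\pi}\int_\bR N_H\big(e^{-(\sqrt a\,\ell-s)^2}f\big)^p\,ds.
\]
So Fatou's lemma gives $\lim_{a\rightarrow0}\Lambda_f(a)\geq N_H(f)^p$.

For the upper bound we may assume that $f\in C_c(H)$. For functions $\gamma$ on $\bR$ and $b$ on $H'$, write $(\gamma\otimes b)(u_th)=\gamma(t)b(h)$. Then
\[
\Vert\lambda(\gamma\otimes b)\Vert\leq\Vert\hat\gamma\Vert_\infty\Vert\lambda(b)\Vert,\qquad
\Vert\gamma\otimes b\Vert_2=\Vert\hat\gamma\Vert_2\Vert b\Vert_2.
\]
Bilinear interpolation \cite[Theorem 4.4.1]{BerghLof} gives $N_H(\gamma\otimes b)\leq\Vert\hat\gamma\Vert_qN_{H'}(b)$. We apply this to $\gamma_a(\,\cdot-s)\otimes f_s$ and use that $\Vert\hat\gamma_a\Vert_q=B_p$. We obtain
\[
\Lambda_f(a)^{1/p}\leq B_p\Big(\int N_{H'}(f_s)^pds\Big)^{1/p}+\Big(\iint\gamma_a(t-s)^p\Vert f_t-f_s\Vert_p^p\,dt\,ds\Big)^{1/p}.
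\]
The last term vanishes as $a\rightarrow\infty$. Together with (\ref{EqnMono}), this proves (\ref{EqnExt}).

\vspace{0.2cm}

{\sc Step IV: Equality.} If the outer terms of (\ref{EqnExt}) agree, then $\Lambda_f$ is constant. Since $D$ is continuous, it vanishes identically. By Lemma \ref{LemHess}, the closed operators $x+y_0$ and $x-y_0$ have the same absolute value. They are the transforms of $(1\pm(\ell-m))f_{a,r}$. So (\ref{EqnSpatial}) gives, for $\phi\in C_c(H)$,
\[
{\rm Re}\,\big\langle f_{a,r}\ast\phi,\,((\ell-m)f_{a,r})\ast\phi\big\rangle=0.
\]
This says that $\partial_r\Vert f_{a,r}\ast\phi\Vert_2^2=2m\Vert f_{a,r}\ast\phi\Vert_2^2$. Here $m=m(a,r)$ is continuous and does not depend on $\phi$. Integration at $a=1$ gives (\ref{EqnRigid}).
\end{proof}

By induction, starting from $N_A(f)\leq\Vert f\Vert_p$, we conclude that
\begin{equation}\label{EqnAdm}
N_H(f)\leq B_p^{d(H)}\Vert f\Vert_p,\qquad f\in L^p(H),
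\end{equation}
for every admissible group $H$.

\begin{dfn}
We call $f\in L^p(H)$ {\it sharp} if $f\neq0$ and equality holds in (\ref{EqnAdm}).
\end{dfn}

\begin{cor}\label{CorSharp}
Let $f$ be a sharp function on an admissible group $H$.
\begin{enumerate}
\item\label{ItemWindow} For every continuous homomorphism $\ell:H\rightarrow\bR$, the function $e^{-\ell^2}f$ is sharp and (\ref{EqnRigid}) holds.
\item\label{ItemSlice} Let $V\subseteq H$ belong to a subalgebra which can be joined to $\fs$ by a chain of subalgebras, each an ideal of codimension one in the next. Then for almost every $g$, the function $v\mapsto f(gv)$ on $V$ is zero or sharp. In particular, $V$ carries a sharp function.
\end{enumerate}
\end{cor}

\begin{proof}
Let $\ell\neq0$. If we apply (\ref{EqnAdm}) for $H'$ to the right hand side of (\ref{EqnExt}), then we see that all three terms are equal to $B_p^{pd(H)}\Vert f\Vert_p^p$. So (\ref{EqnRigid}) holds and almost every $f_t$ is zero or sharp. Iterating the latter gives (\ref{ItemSlice}). Furthermore,
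\[
\Lambda_f(1)=B_p^{pd(H)}\int_\bR\Vert\gamma_1(\ell-s)f\Vert_p^p\,ds.
\]
By (\ref{EqnAdm}) and continuity in $s$, every $\gamma_1(\ell-s)f$ is sharp.
\end{proof}

\section{The norm of the Fourier transform}\label{SectNorm}

\begin{nt}\label{NtL}
Let $G^0$ be the identity component of $G$ and let $C$ be the largest compact normal subgroup of $G^0$. Then $L=G^0/C$ is a connected Lie group without non-trivial compact normal subgroups. By the Gleason-Yamabe theorem, $L$ is also the quotient of an open subgroup of $G$ by a compact normal subgroup, see \cite{MonZip}. Let $K$ be a maximal compact subgroup of $L$ and put
\[
n(G)=\dim L-\dim K.
\]
Let $R$ be the solvable radical of $L$. We call $L/R$ the {\it semisimple part} of $G$.
\end{nt}

\begin{lem}\label{LemStructure}
Suppose that $L/R$ has finite center, and let $K_1A_1N_1$ be its Iwasawa decomposition. There are closed, simply connected solvable subgroups $S_0\subseteq S$ of $L$ such that $S_0$ is normal in $L$, $S/S_0\simeq A_1N_1$ and $\dim S=n(G)$. Moreover, $G$ has a closed admissible subgroup $H$ with $H/A\simeq S$.
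\end{lem}

\begin{proof}
Let $N$ be the nilradical of $L$. Its maximal compact subgroup is normal in $L$, hence trivial. So $N$ is simply connected. The group $R/N$ is central in $L/N$ and is the product of a vector group and a torus. Let $S_0$ be the preimage of the vector group.

The group $L/S_0$ is a central extension of $L/R$ by a torus $T$. Its Lie algebra splits, so the preimage of $A_1N_1$ in $L/S_0$ is isomorphic to $T\times A_1N_1$. Let $S\subseteq L$ be the preimage of the second factor. Since $K_1$ is compact, $L/S$ is a compact manifold. As $S$ is contractible, $L/S$ is homotopy equivalent to $L$, hence to $K$. So $\dim L/S=\dim K$, and $\dim S=n(G)$.

Let $H_1$ be the identity component of the preimage of $S$ in $G^0$ and put $C_1=H_1\cap C$. By a theorem of Iwasawa \cite{Iwa}, the connected group $H_1$ is the product of $C_1$ and the centralizer of $C_1$. Let $H$ be the identity component of this centralizer. It maps onto $S$, and the kernel $A=H\cap C_1$ is compact and central. If $A'\subseteq A$ is an open subgroup, then $H/A'$ is a connected covering of $S$, so $A'=A$. Hence $A$ is connected.
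\end{proof}

For the lower bound we use the following result.

\begin{thm}[Theorem 1.1 of \cite{WuYanYoung}]\label{ThmYoung}
Let $G$ be any second countable locally compact group, and let $1<s,r<\infty$ satisfy $1/p+1/s=1+1/r$. Let $r'$ be conjugate to $r$. The best constant $Y$ in
\[
\Vert f\ast(\Delta^{1/q}g)\Vert_r\leq Y\Vert f\Vert_p\Vert g\Vert_s
\]
is $(B_pB_sB_{r'})^{n(G)}$.
\end{thm}

\begin{prop}\label{PropNorm}
If the semisimple part of $G$ has finite center, then $C_p(G)=B_p^{n(G)}$. If moreover $G$ has an extremizer, then the group $H$ of Lemma \ref{LemStructure} carries a sharp function.
\end{prop}

\begin{proof}
Put $n=n(G)$. Proposition \ref{PropSub} and (\ref{EqnAdm}) give $C_p(G)\leq B_p^n$, for every exponent between 1 and 2. Take $r=2p$ and $s=r'$, so that $1<s<2$. For $f,g,h\in C_c(G)$, the product $\cF_p(f)\cF_s(g)\cF_s(h)^\ast$ lies in $L^1(\hat G)$. Its integral is the inner product of $f\ast(\Delta^{1/q}g)$ with $h$, see \cite{TerpF}. So H\"older's inequality and Theorem \ref{ThmYoung} yield
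\[
B_p^nB_s^{2n}=Y\leq C_p(G)C_s(G)^2\leq C_p(G)B_s^{2n}.
\]
Hence $C_p(G)=B_p^n$. If $f$ is an extremizer, then Proposition \ref{PropSub} gives
\[
B_p^{np}\int\Vert f_x\Vert_p^p\,dm(x)\leq\int N_H(f_x)^p\,dm(x).
\]
By (\ref{EqnAdm}), almost every non-zero $f_x$ is sharp.
\end{proof}

\section{Sharp functions on solvable groups}\label{SectSolv}

\begin{nt}
In this section $H$ is admissible and $\pi:H\rightarrow\bR^k$ is a continuous surjective homomorphism with kernel $V$. For $\chi\in\hat A$, the {\it $\chi$-component} of a function $f$ is
\[
f_\chi(g)=\int_Af(ag)\overline{\chi(a)}\,da.
\]
A non-zero function in $L^p(H)$ has a non-zero component.
\end{nt}

\subsection{The functional equation}

\begin{lem}\label{LemEquation}
Let $f_0$ be sharp and let $f$ be a non-zero component of $e^{-|\pi|^2}f_0$. Put
\[
\mathcal{K}(g,h)=\int_V\overline{f(vg)}f(vh)\,dv.
\]
There are measurable functions $\nu$ on $\bR^k$ and $\mathcal{R}$ on $H$ such that almost everywhere
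\begin{equation}\label{EqnFunctional}
\delta(\pi g)\,\mathcal{K}(g,h)=\nu\Big(\frac{\pi g+\pi h}{2}\Big)\,\mathcal{R}(g^{-1}h).
\end{equation}
Here $\delta$ is a positive function, which equals 1 if conjugation by $H$ preserves the Haar measure of $V$.
\end{lem}

\begin{proof}
Let $b\in\bR^k$. Write $|\pi|^2=\ell_1^2+\ldots+\ell_k^2$ in an orthonormal basis for which $b\cdot\pi$ is a multiple of $\ell_1$. By Corollary \ref{CorSharp} (\ref{ItemWindow}), the function $e^{-\ell_2^2-\ldots-\ell_k^2}f_0$ is sharp. We apply (\ref{EqnRigid}) to this function and $\ell_1$. As $A$ is central, taking the $\chi$-component of a convolution product amounts to replacing $\phi$ by $\phi_\chi$. So there is a number $c(b)$ with
\begin{equation}\label{EqnBalanced}
\Vert(e^{b\cdot\pi}f)\ast\phi\Vert_2^2=c(b)\Vert f\ast\phi\Vert_2^2,\qquad\phi\in C_c(H).
\end{equation}
Clearly $c$ is continuous.

Put $\mathcal{R}(h)=\int\overline{f(g)}f(gh)\,dg$. This integral converges absolutely for almost every $h$ and defines a locally integrable function, since $|f|\ast C_c(H)\subseteq L^q(H)$. We have
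\[
\Vert f\ast\phi\Vert_2^2=\int\mathcal{R}(h)\langle\lambda(h)\phi,\phi\rangle\,dh.
\]
In particular $\mathcal{R}\neq0$. The same applies to $e^{b\cdot\pi}f$. So polarization of (\ref{EqnBalanced}) gives, for almost every $h$,
\[
\int e^{2b\cdot(\pi g+\pi h/2)}\,\overline{f(g)}f(gh)\,dg=c(b)\mathcal{R}(h).
\]
We may take one null set for all rational $b$, and then for all $b$ by continuity.

The left hand side is the Laplace transform of the image of the measure $\overline{f(g)}f(gh)\,dg$ under $g\mapsto\pi g+\pi h/2$. By uniqueness of Laplace transforms, this image is $\mathcal{R}(h)\nu(t)\,dt$ for a function $\nu$ which does not depend on $h$. Finally, $dg=\delta(t)\,dv\,dt$ for $g=v\sigma(t)$, where $\sigma$ is a section of $\pi$. This gives (\ref{EqnFunctional}).
\end{proof}

Next we solve a scalar version of (\ref{EqnFunctional}).

\begin{lem}\label{LemScalar}
Let $\eta$ be a character of $V$ which is invariant under conjugation by $H$. Let $\psi$ be a non-zero measurable function on $H$ with $\psi(vg)=\eta(v)\psi(g)$, such that $|\psi|^p$ is integrable over $H/V=\bR^k$. Suppose that almost everywhere
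\[
\overline{\psi(g)}\psi(h)=\nu\Big(\frac{\pi g+\pi h}{2}\Big)\,\mathcal{R}(g^{-1}h)
\]
for certain measurable $\nu,\mathcal{R}$. Then $\psi$ is the product of a constant, a character of $H$ and a Gaussian on $\bR^k$.
\end{lem}

\begin{proof}
The equation shows that $|\mathcal{R}|$ factors through $\pi$. Take two independent random vectors whose density is proportional to $|\psi|^p$. Then the equation says that their sum and their difference are independent. By the Kac-Bernstein theorem \cite{Kac}, \cite{Bern}, applied to each linear functional, $|\psi|$ is a Gaussian. In particular $\psi$, $\nu$ and $\mathcal{R}$ are almost nowhere zero.

Let $\vartheta=\psi/|\psi|$. For fixed $g_0$, the function $\Theta(g)=\vartheta(g_0g)\overline{\vartheta(g)}$ factors through $\pi$. By the equation, $\overline{\Theta(t)}\Theta(t')$ depends only on $t+t'$. So for almost all $a,t,t'$,
\[
\frac{\Theta(t'+a)}{\Theta(t')}=\overline{\left(\frac{\Theta(t+a)}{\Theta(t)}\right)}.
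\]
It follows that $\Theta$ is a multiple of a real-valued character of $\bR^k$. So $\Theta$ is constant. As $g_0$ was arbitrary, $\vartheta$ is a multiple of a character.
\end{proof}

\begin{cor}\label{CorAbelian}
Suppose that $\fs$ is abelian. Every non-zero component of a sharp function on $H$ is the product of a constant, a character of $H$ and a Gaussian on $H/A$.
\end{cor}

\begin{proof}
Let $\pi$ be the quotient map onto $H/A\simeq\bR^k$, so that $V=A$. In Lemma \ref{LemEquation} we then have $\delta=1$ and $\mathcal{K}(g,h)=\overline{f(g)}f(h)$. So Lemma \ref{LemScalar} applies to $f$. After multiplication by $e^{|\pi|^2}$ the quadratic part is still definite, since the result lies in $L^p(H)$.
\end{proof}

\subsection{The invariant Euclidean structure}

\begin{prop}\label{PropEuclid}
Suppose that $H$ carries a sharp function. Let $\fv$ be an abelian ideal of $\fs$ containing $[\fs,\fs]$. Then,
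\begin{enumerate}
\item\label{ItemInner} the adjoint action of $H$ preserves an inner product on $\fv$;
\item\label{ItemFixed} every $H$-invariant linear functional on $\fv$ vanishes on $[\fs,\fs]$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $0\neq\fv\neq\fs$. Let $V$ be the subgroup belonging to $\fv$ and let $\pi:H\rightarrow H/V\simeq\bR^k$ be the quotient map. Let $f_0$ be sharp and let $f$ be a non-zero $\chi$-component of the sharp function $e^{-|\pi|^2}f_0$. By Corollaries \ref{CorSharp} (\ref{ItemSlice}) and \ref{CorAbelian}, for almost every $g$ the function $v\mapsto f(vg)$ is a constant, possibly zero, times a character of $V$ times a Gaussian on $\fv$.

\vspace{0.2cm}

{\sc Claim I:} The constant is almost nowhere zero.

\noindent{\it Proof of the claim.} Let $T\subseteq\bR^k$ be the set of those $\pi g$ for which the constant is non-zero. Fourier transforms of Gaussians have no zeros. So $\mathcal{K}(g,h)\neq0$ precisely if $\pi g$ and $\pi h$ both lie in $T$. By (\ref{EqnFunctional}),
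\[
1_T(\pi g)1_T(\pi h)=1_{\{\nu\neq0\}}\Big(\frac{\pi g+\pi h}{2}\Big)\,1_{\{\mathcal{R}\neq0\}}(g^{-1}h).
\]
By the parallelogram law, $\psi=e^{-|\pi|^2}(1_T\circ\pi)$ satisfies the assumptions of Lemma \ref{LemScalar} with $\eta=1$. So $T$ is conull. This proves the claim, and it shows that $\nu$ is almost nowhere zero.

\vspace{0.2cm}

Let $\Xi$ be the set of characters of $V$ which extend $\chi$. We have just seen that it is not empty, so it is an affine space over $\fv^\ast$. The group $H$ acts affinely on $\Xi$ by $(g\eta)(v)=\eta(g^{-1}vg)$, and the linear part of this action is the coadjoint action. Put
\[
E(g,\eta)=\int_Vf(vg)\overline{\eta(v)}\,dv,\qquad\eta\in\Xi.
\]
For almost every $g$, this is a continuous function of $\eta$ without zeros. Its absolute value is proportional to $e^{-P_g(\eta)}$, where $P_g$ is a quadratic polynomial on $\Xi$ with positive definite leading part and minimum 0. Set
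\[
\Theta(g_0,g,\eta)=\frac{E(g_0g,g_0\eta)}{E(g,\eta)}.
\]

\vspace{0.2cm}

{\sc Claim II:} For almost all $g_0,g,h$, neither $|\Theta(g_0,g,\eta)|$ nor the quotient $\Theta(g_0,h,\eta)/\Theta(g_0,g,\eta)$ depends on $\eta$.

\noindent{\it Proof of the claim.} By (\ref{EqnFunctional}), the functions $v\mapsto\mathcal{K}(g_0g,g_0vh)$ and $v\mapsto\mathcal{K}(g,vh)$ on $V$ are proportional. We integrate both against $\overline{\eta(v)}$ and use that
\begin{equation}\label{EqnKE}
\int_V\mathcal{K}(g,vh)\overline{\eta(v)}\,dv=\overline{E(g,\eta)}E(h,\eta).
\end{equation}
After the substitution $v\mapsto g_0^{-1}vg_0$ in the first integral, we find that
\[
\beta(g,h)=\overline{\Theta(g_0,g,\eta)}\,\Theta(g_0,h,\eta)
\]
does not depend on $\eta$. Now $|\Theta(g_0,g,\eta)|^2=\beta(g,h)\beta(h',g)/\beta(h',h)$, and the claim follows.

\vspace{0.2cm}

{\sc Claim III:} There is an $H$-invariant polynomial $P$ with $P_g=P$ for almost every $g$.

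\noindent{\it Proof of the claim.} The first half of Claim II gives $P_{g_0g}(g_0\eta)=P_g(\eta)$. So there is a polynomial $P$ with
\begin{equation}\label{EqnP}
P_g(g\eta)=P(\eta)
\end{equation}
for almost every $g$. The function $f_0^\sharp$ is sharp as well, and $f^\sharp$ is the $\chi$-component of $e^{-|\pi|^2}f_0^\sharp$. So everything above applies to $f^\sharp$, and we mark the resulting objects by $\sharp$. A change of variables shows that $E^\sharp(g,\eta)$ equals $\overline{E(g^{-1},g^{-1}\eta)}$, up to a positive factor which depends only on $g$. So
\[
P_g^\sharp(\eta)=P_{g^{-1}}(g^{-1}\eta)=P(\eta).
\]
Now (\ref{EqnP}) for $f^\sharp$ says that $P(g\eta)$ does not depend on $g$. This proves the claim.

\vspace{0.2cm}

\noindent{\it Proof of the proposition.} The leading part of $P$ is an invariant inner product on $\fv^\ast$. This gives (\ref{ItemInner}).

The point $\eta_0$ at which $P$ is minimal is fixed by $H$. Let $\omega\in\fv^\ast$ be invariant. Then $\eta_1=e^{i\omega}\eta_0$ is fixed too. Consider
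\[
e(g)=E(g,\eta_1)/E(g,\eta_0).
\]
By the second half of Claim II, $e(g_0g)/e(g)$ does not depend on $g$. So $e$ is a multiple of a continuous homomorphism $H\rightarrow\mathbb{C}\setminus\{0\}$. Since $E(vg,\eta)=\eta(v)E(g,\eta)$, this homomorphism restricts to $e^{i\omega}$ on $V$. It is therefore trivial on $A$, and its differential is a Lie algebra homomorphism $\fs\rightarrow\mathbb{C}$ which extends $i\omega$. Hence $\omega$ vanishes on $[\fs,\fs]$.
\end{proof}

\begin{cor}\label{CorFlat}
Suppose that $H$ carries a sharp function. Then $\fv=[\fs,\fs]$ is abelian, $\ad(\fs)$ acts on $\fv$ by skew-symmetric operators without common kernel, and $\fv$ has an abelian complement in $\fs$.
\end{cor}

\begin{proof}
The ideal $\fv$ is nilpotent. If it is not abelian, then it contains a three-dimensional Heisenberg algebra $\mathfrak{h}$. Proper subalgebras of a nilpotent Lie algebra are properly contained in their normalizers. So $\mathfrak{h}$ is joined to $\fv$, and hence to $\fs$, by a chain as in Corollary \ref{CorSharp} (\ref{ItemSlice}). The subgroup belonging to $\mathfrak{h}$ thus carries a sharp function. This contradicts Proposition \ref{PropEuclid} (\ref{ItemFixed}), applied to the center of $\mathfrak{h}$.

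So $\fv$ is abelian, and Proposition \ref{PropEuclid} gives the second assertion. The operators $\ad(X)|_\fv$ commute, so one of them is invertible. For such an $X$, the kernel of $\ad(X)$ is a subalgebra complementary to $\fv$. It is abelian since $\fs/\fv$ is.
\end{proof}

This is Milnor's description of the Lie algebras which carry a flat left invariant metric \cite[Theorem 1.5]{Mil}.

\section{Groups with extremizers}\label{SectMain}

\begin{thm}\label{ThmMain}
Let $1<p<2$ and let $G$ be a second countable locally compact group whose semisimple part has finite center. The following are equivalent:
\begin{enumerate}
\item\label{ItemMainI} $\cF_p:L^p(G)\rightarrow L^q(\hat G)$ attains its norm;
\item\label{ItemMainII} an open subgroup $G_1$ of $G$ acts continuously, properly and transitively by isometries on a Euclidean space.
\end{enumerate}
In that case the Euclidean space has dimension $n(G)$, and for each of its points $o$ the function
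\begin{equation}\label{EqnGauss}
f(g)=1_{G_1}(g)\,e^{-|g\cdot o-o|^2}
\end{equation}
is an extremizer.
\end{thm}

\begin{proof}
(\ref{ItemMainII}) $\Rightarrow$ (\ref{ItemMainI}). Let $G_1$ act on $\bR^n$, with $o=0$. The identity component $G^0$ acts transitively with compact stabilizers, and the space is contractible. So the stabilizers are maximal compact subgroups and $n=n(G)$.

Normalize the Haar measure of $G_1$ so that $g\mapsto g\cdot0$ carries it to Lebesgue measure. Let $U_r=\{g\mid|g\cdot0|\leq r\}$. Then $U_1g^j\subseteq U_{1+j|g\cdot0|}$ for $j\in\mathbb{N}$, so $\Delta(g)^j$ grows at most polynomially. Hence $G_1$ is unimodular, and the Plancherel weight $\tau$ of $\cL(G_1)$ is a trace.

For a radial function $F$ on $\bR^n$, put $\tilde F(g)=F(g\cdot0)$. Since $|h^{-1}g\cdot0|=|g\cdot0-h\cdot0|$, the map $F\mapsto\tilde F$ preserves convolution products and the involution. Let $F(x)=e^{-|x|^2}$, so that $\tilde F=f$. Then $\lambda(f)$ is a bounded positive operator, and
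\[
\tau(\lambda(f)^j)=F^{\ast j}(0)=\int_{\bR^n}\hat F^j,\qquad j\geq1.
\]
So $\lambda(f)$ and $\hat F$ have the same distribution on $(0,\infty)$. Therefore,
\[
N_G(f)=\Vert\hat F\Vert_q=B_p^n\Vert F\Vert_p=B_p^n\Vert f\Vert_p.
\]
By Proposition \ref{PropNorm}, $f$ is an extremizer.

\vspace{0.2cm}

(\ref{ItemMainI}) $\Rightarrow$ (\ref{ItemMainII}). We use Notation \ref{NtL} and Lemma \ref{LemStructure}. By Proposition \ref{PropNorm}, the Lie algebra $\fs$ of $S$ is as described in Corollary \ref{CorFlat}. In particular, all eigenvalues of all $\ad(X)$, $X\in\fs$, are imaginary. This passes to the quotient $S/S_0\simeq A_1N_1$, which must then be trivial. So $S=S_0$ is normal in $L$. Since $K\cap S$ is trivial and $\dim K+\dim S=\dim L$, we get $L=S\rtimes K$.

Let $\fv=[\fs,\fs]$. As $\fv$ is abelian, the linear sections $\fs/\fv\rightarrow\fs$ which are Lie algebra homomorphisms form an affine space. It is not empty by Corollary \ref{CorFlat}. Averaging over $K$, we find a $K$-invariant abelian complement $\fa$ of $\fv$. So
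\[
L=\fv\rtimes(\fa\rtimes K).
\]
The closure of $\Ad(\exp\fa)$ in ${\rm GL}(\fv)$ is compact and is normalized by $K$. So $\fa\rtimes K$ preserves an inner product on $\fv$. Choose also a $K$-invariant inner product on $\fa$. The action of $L$ on $L/K\simeq\fv\oplus\fa$ is given by
\[
(v,a,k)\cdot(v',a')=\big(v+\Ad(\exp a)\Ad(k)v',\;a+\Ad(k)a'\big).
\]
It is proper, transitive and isometric. Finally, $L$ is the quotient of an open subgroup of $G$ by a compact normal subgroup.
\end{proof}

For simply connected solvable groups, the proof of Proposition \ref{PropEuclid} yields all extremizers.

\begin{thm}\label{ThmSolv}
Let $1<p<2$ and let $S$ be a simply connected solvable Lie group. The extremizers on $S$ are exactly the functions
\[
f(g)=c\,\chi(g)\,e^{-|g\cdot x-y|^2},
\]
where $c\neq0$, $\chi$ is a character of $S$, the dot is a simply transitive isometric action of $S$ on a Euclidean space, and $x,y$ are points of that space.
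\end{thm}

\begin{proof}
Such a function is obtained from (\ref{EqnGauss}) by a left translation and multiplication by $c\chi$. So it is an extremizer.

Conversely, let $f_0$ be an extremizer. It is sharp, by Proposition \ref{PropNorm}. If $S$ is abelian we apply Corollary \ref{CorAbelian}. Otherwise, we use the proof of Proposition \ref{PropEuclid} with $A$ trivial and $\fv=[\fs,\fs]$, which is abelian by Corollary \ref{CorFlat}. We identify $V$ with $\fv$ and $\Xi$ with $\fv^\ast$, and we put $f=e^{-|\pi|^2}f_0$. There are no non-zero invariant functionals on $\fv$, so $\eta_0=0$. By Claim III there is an invariant Euclidean norm on $\fv$ such that
\[
f(vg)=\psi(g)\,e^{-|v+b(g)|^2},\qquad v\in\fv,
\]
for measurable functions $\psi$ and $b$ with $\psi(vg)=\psi(g)$ and $b(vg)=v+b(g)$. Hence $E(g,\eta)$ is a fixed multiple of $\psi(g)e^{-P(\eta)+i\eta(b(g))}$.

The second half of Claim II now says that
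\[
w(g_0)=b(g_0g)-\Ad(g_0)b(g)
\]
does not depend on $g$. So $w$ is a measurable cocycle, hence continuous, and $w(v)=v$ on $\fv$. It defines an isometric action $g\cdot v=\Ad(g)v+w(g)$ on $\fv$, and $b(g)=g\cdot b_0$ almost everywhere for some $b_0\in\fv$.

Next, (\ref{EqnFunctional}) holds with $\delta=1$. Together with (\ref{EqnKE}) at $\eta=0$, it shows that $\psi$ satisfies the assumptions of Lemma \ref{LemScalar}. So $\psi$ is a constant times a character times a Gaussian on $\bR^k$. The same then holds for $e^{|\pi|^2}\psi$, since $f_0\in L^p(S)$. We let $S$ act on $\fv\oplus\bR^k$ by $g\cdot(v,t)=(g\cdot v,t+\pi g)$, and we give $\bR^k$ the inner product determined by this last Gaussian. The action is simply transitive and isometric, and $f_0$ has the required form.
\end{proof}

\begin{example}
For every $1<p<2$, there are no extremizers on the $ax+b$ group, on non-abelian simply connected nilpotent Lie groups, or on non-compact connected semisimple Lie groups with finite center. There are extremizers on the quotient of the Heisenberg group by a lattice in its center, on the universal cover of the motion group of the plane, and on the Mautner group $\mathbb{C}^2\rtimes\bR$. The latter is not of type I.
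\end{example}

\begin{rmk}
The $L^p$-Fourier transform of the dual quantum group, $L^p(\hat G)\rightarrow L^q(G)$, is the adjoint of $\cF_p$. An operator between reflexive spaces attains its norm if and only if its adjoint does. So Theorem \ref{ThmMain} also answers the question for the corresponding cocommutative quantum groups.
\end{rmk}

\begin{rmk}\label{RmkLimits}
The assumption on the center is used only in Lemma \ref{LemStructure}, and it is automatic under condition (\ref{ItemMainII}) of Theorem \ref{ThmMain}. So the implication (\ref{ItemMainII}) $\Rightarrow$ (\ref{ItemMainI}) holds for every $G$. We have not proved the converse without the assumption. For the universal cover of $SL(2,\bR)$ one has $n(G)=3$, whereas its connected solvable subgroups have dimension at most 2. Proposition \ref{PropSub} then does not give the expected norm $B_p^3$, and our argument cannot start.
\end{rmk}

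\end{document}
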